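\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{\bf Rational Curves and the Growth of the Griffiths Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{plan}{Plan of the paper}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
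\newcommand{\cW}{\mathcal{W}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Griff}{\mathrm{Griff}}
\newcommand{\CH}{\mathrm{CH}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rational curves of degree $d$ on a very general quintic 3-fold generate a subgroup of the Griffiths group whose rank grows exponentially with $d$. The curves are told apart by the poles of their infinitesimal invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

The Griffiths group $\Griff(X)$ of a smooth projective 3-fold $X$ is the group of homologically trivial 1-cycles modulo algebraic equivalence. The quintic has always been the main testing ground for it. In 1969, Griffiths \cite{Gr} showed that the difference of two lines on a very general quintic has infinite order in this group. In 1983, Clemens \cite{Cl} proved that the rational curves generate a subgroup of infinite rank. He started from smooth rational curves on a quartic surface, placed the surface in a nodal quintic, and followed the curves as the nodes were smoothed. Voisin later found an infinitesimal proof that $\Griff(X)$ has infinite rank \cite{V92}, and extended it to very general deformations of all non-rigid Calabi-Yau 3-folds \cite{V00}.

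In the meantime, much was learned about how many rational curves there should be. Their virtual number $n_d$ in degree $d$ is given by the mirror formula of \cite{CDGP}, where it was found to grow exponentially. A count of curves, however, does not say how many of them are independent as cycles. In degree one there is an answer. Harris \cite{Ha} showed that monodromy permutes the $2875$ lines by the full symmetric group, so by Griffiths' theorem their differences span a group of rank $2874$. In large degree such an argument is not available.

To state the problem, let $h$ be the hyperplane class of a smooth quintic $X$. For a curve $C\subseteq X$ of degree $d$, the cycle
\[z(C):=5[C]-d\,h^2\]
is homologically trivial. Let $r(d)$ be the rank of the subgroup of $\Griff(X)$ generated by the $z(C)$, where $C$ runs over the irreducible rational curves of degree $d$. We ask for the order of growth of $r(d)$. A smooth rational curve on a K3 surface is determined by its homology class, so the smooth curves on a quartic, as used by Clemens, supply only polynomially many cycles of degree at most $d$. We know of no earlier exponential lower bound. Our main result determines the order of growth.

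\begin{thmx}[=Theorem \ref{main}]\label{thmA}
Let $X$ be a very general complex quintic 3-fold. For every $d\geq 2$,
\[\frac{4^d}{8d^7}\;\leq\; r(d)\;\leq\; 5^{5d+1}.\]
The lower bound already holds for the immersed curves with normal bundle $\cO_{\PP^1}(-1)^{\oplus 2}$.
\end{thmx}

We call the curves in the last sentence \emph{balanced}. The proof does not use Clemens' conjecture that $X$ has finitely many rational curves of each degree.

The upper bound is B\'ezout's theorem. For the lower bound we use singular rational curves on a quartic surface, many of which can share one homology class. Such curves are linearly equivalent on the surface, so they are all the same cycle class on any quintic that contains it. The next theorem says that no relation among them survives deformation to the very general quintic. Here a rational curve is \emph{immersed} if its normalization map is unramified.

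\begin{thmx}[=Theorem \ref{transfer}]\label{thmB}
Let $S$ be a smooth quartic surface, and let $\beta$ be a class of degree $d\geq2$ on $S$ that is not proportional to the hyperplane class. Suppose that $S$ contains $n$ distinct immersed rational curves of class $\beta$. Then a very general quintic $X$ contains balanced curves $C_1,\dots,C_n$ of degree $d$ such that $z(C_1),\dots,z(C_n)$ are linearly independent in $\Griff(X)\otimes\QQ$.
\end{thmx}

To prove it, we attach to each balanced curve an alternating 2-form on the space of quartic polynomials. This form is a part of Griffiths' infinitesimal invariant \cite{Gr83}, but it makes sense whenever the quintic is smooth along the curve. We compute its polar part on a linear family of singular quintics containing $S$, and find that each curve has poles of its own. Theorem \ref{thmA} then follows by smoothing trees of lines on a special quartic.

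These 2-forms also turn exterior products of cycles into wedge products. Voevodsky \cite{Vo} conjectured that some exterior power of every homologically trivial cycle vanishes in the rational Chow group. Our computation gives a bound from the other side.

\begin{thmx}[=Theorem \ref{products}]\label{thmC}
The curves in Theorem \ref{thmB} can be chosen so that, for each $k\leq5$, the cycles
\[z(C_{i_1})\times\cdots\times z(C_{i_k}),\qquad i_1<\cdots<i_k,\]
are linearly independent in $\CH^{2k}(X^k)\otimes\QQ$. Moreover, a very general quintic carries a homologically trivial combination $z$ of rational curves with $z^{\times5}\neq0$ in $\CH^{10}(X^5)\otimes\QQ$.
\end{thmx}

We do not determine the base of the exponential in Theorem \ref{thmA}. If rational curves of every degree satisfied as few relations as the lines do, one would expect the following, which we leave open.

\begin{conj}
For a very general quintic, $\big(r(d)/n_d\big)^{1/d}\to1$ as $d\to\infty$.
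\end{conj}

Several ideas below come from earlier work. The singular quintics, and the device of letting a singular point run into one curve while missing the others, are due to Clemens \cite{Cl}; see also Katz \cite{Ka}. The use of infinitesimal invariants for this problem is Voisin's \cite{V92}. The smoothing of rigid reducible stable maps on K3 surfaces follows Bogomolov-Hassett-Tschinkel \cite{BHT} and Li-Liedtke \cite{LL}; see also \cite{CGL}. The invariant used for products is a Mumford-Griffiths invariant of the kind studied in \cite{LS}. For infinite generation on other varieties, see Nori \cite{No}, Albano-Collino \cite{AC} and Totaro \cite{To}.

\begin{plan}
Section 2 defines the 2-form of a balanced curve and shows that it detects relations in the Griffiths group. Section 3 computes its poles and proves Theorem \ref{thmB}. Section 4 constructs quartics with many rational curves and proves Theorem \ref{thmA}. Section 5 treats products and proves Theorem \ref{thmC}. All varieties are over $\CC$, and ``very general'' means outside countably many proper closed subvarieties.
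\end{plan}

\section{Balanced Curves and Infinitesimal Invariants}

Our general reference for normal functions and cycle classes is \cite{VB}. We write $R_k$ for the space of forms of degree $k$ in $x_0,\dots,x_4$, and $X_F$ for the hypersurface defined by $F\in R_5$. We fix an isomorphism $K_{\PP^4}\simeq\cO(-5)$. By adjunction, it trivializes the canonical bundle of the smooth locus of each $X_F$.

\subsection{The 2-form of a balanced curve}

Let $f:\PP^1\to X_F$ be an unramified map whose image avoids the singular points of $X_F$. Such a map is the normalization of its image, because $\PP^1$ has no nontrivial \'etale covers. On $\PP^1$ we write $K$ for the canonical bundle, $\cO(k)$ for $f^*\cO_{\PP^4}(k)$, and $\int$ for the trace $H^1(K)\simeq\CC$. Let $\cN$ and $N$ be the normal bundles of $f$ in $\PP^4$ and in $X_F$. They fit into an exact sequence
\begin{equation}\label{normal}
0\longrightarrow N\longrightarrow\cN\xrightarrow{\;dF\;}\cO(5)\longrightarrow0,
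\end{equation}
whose extension class we denote by $e\in H^1(N(-5))$. The isomorphism $\det\cN\simeq K(5)$ does not involve $F$. Together with \eqref{normal}, it gives $\det N\simeq K$.

\begin{definition}
The map $f$, or its image, is \emph{balanced} if $H^0(N)=H^1(N)=0$, that is, if $N\simeq\cO_{\PP^1}(-1)^{\oplus2}$.
\end{definition}

Let $\cI_d$ be the space of pairs $(F,f)$ with $f$ balanced of degree $d$, up to reparametrization. It is open in the relative space of stable maps, and its points have no automorphisms. The relative tangent and obstruction spaces are $H^0(N)$ and $H^1(N)$, so $\cI_d\to R_5$ is \'etale. We stress that $X_F$ may be singular away from the curve.

If $f$ is balanced, then $dF:H^0(\cN)\to H^0(\cO(5))$ is bijective. For $A\in R_5$, let $v_A\in H^0(\cN)$ be the unique section with $dF(v_A)=f^*A$. Fix linear forms $\ell,m\in R_1$. For $P,P'\in R_4$, the section
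\[\eta(P,P'):=m\,\big(P'\,v_{\ell P}-P\,v_{\ell P'}\big)\]
is killed by $dF$, so it belongs to $H^0(N(5))$.

\begin{definition}
The \emph{2-form} of $(F,f)$ is the element $\omega\in\Lambda^2R_4^\vee$ given by
\[\omega(P,P'):=\int\eta(P,P')\wedge e.\]
\end{definition}

All of these constructions can be made in families, so $\omega$ is a regular map $\cI_d\to\Lambda^2R_4^\vee$.

\subsection{Relations in the Griffiths group}

We use three standard facts.

\begin{enumerate}
\item[(a)] On a very general quintic, the Abel-Jacobi map vanishes on cycles algebraically equivalent to zero \cite{Gr}.

\item[(b)] Let $\cX\to U$ be a smooth family of quintics over a smooth base, and let $Z$ be a relative 1-cycle that is homologically trivial on the fibers. If the normal function of $Z$ is zero, then the class of $Z$ in $H^2(X,\Omega^2_{\cX}|_X)$ is zero for every fiber $X$. Indeed, as $H^2(\cO_X)=0$, the kernel of the map from this group to $H^2(\Omega^2_X)$ embeds in $(\Omega_U\otimes H^{1,2})/\overline\nabla H^{2,1}$, and there the class of $Z$ is the infinitesimal invariant of the normal function \cite[Section 7.2.2]{VB}.

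\item[(c)] Let $\cY\to\cW$ be an unramified map of smooth projective families over $U$. Let $Y\to W$ be a fiber, with normal bundle $N_Y$ of rank $c$, and suppose that $K_W$ is trivialized. The class of $\cY$ in $H^c(W,\Omega^c_{\cW}|_W)$ is Serre dual to the map
\[H^{\dim Y}(W,\Lambda^cT_{\cW}|_W)\longrightarrow H^{\dim Y}(Y,\det N_Y)=H^{\dim Y}(Y,K_Y)=\CC\]
induced by the normal projection $T_{\cW}|_Y\to N_Y$. This is the usual description of the Gysin map as the transpose of restriction; compare \cite[Section 7.2.2]{VB}.
\end{enumerate}

By a \emph{system of $n$ curves} we mean an irreducible variety $U$, \'etale over $R_5$, together with $n$ morphisms $U\to\cI_d$ over $R_5$. It gives curves $C_1,\dots,C_n$ on each quintic of the family, and regular maps $\omega_1,\dots,\omega_n:U\to\Lambda^2R_4^\vee$. A very general quintic is the image of a very general point of $U$.

\begin{prop}\label{detect}
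Suppose that the maps $\omega_1,\dots,\omega_n$ of a system of curves are linearly independent over $\QQ$. Then, at a very general point of $U$, the cycles $z(C_1),\dots,z(C_n)$ are linearly independent in $\Griff(X)\otimes\QQ$.
\end{prop}

\begin{proof}
We may shrink $U$ so that the family of quintics $\cX\to U$ is smooth, and so is its section by a fixed plane $\Pi$. We represent $h^2$ by this section. Let $0\neq a\in\ZZ^n$ and $Z=\sum a_iz(C_i)$. The locus in $U$ where $Z$ is algebraically equivalent to zero is a countable union of constructible sets. It is enough to show that none of them is dense. If one is, we shrink $U$ so that $Z$ is algebraically trivial on all fibers. By (a), its normal function vanishes at very general points, hence everywhere. By (b), the class of $Z$ in $H^2(X,\Omega^2_{\cX}|_X)$ is zero for every fiber $X=X_F$.

We pair this class with a test class. Since $U$ is \'etale over $R_5$,
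\[T_{\cX}|_X=\big\{(v,A)\in T_{\PP^4}|_X\oplus(R_5\otimes\cO_X)\;:\;dF(v)+A=0\big\}.\]
In particular, $(0,A)$ is tangent to $\cX$ at any point $x$ with $A(x)=0$. So for $P,P'\in R_4$ the formula
\[\sigma(x)=m(x)\,\big(0,\;P'(x)\,\ell P-P(x)\,\ell P'\big)\]
defines a section of $T_{\cX}|_X(5)$. Let $e_X\in H^1(T_X(-5))$ be the class of the normal sequence of $X$ in $\PP^4$, and put $\tau=\sigma\wedge e_X\in H^1(X,\Lambda^2T_{\cX}|_X)$.

When $F$ moves in the direction $A$, a balanced curve moves in the normal direction $-v_A$. Hence the normal projection of $(0,A)$ along that curve is $v_A$. It follows that $\sigma$ projects to $\eta(P,P')$, while $e_X$ projects to $e$. By (c), the pairing of $\tau$ with $C_i$ is $\omega_i(P,P')$. Along the plane section, the vectors $(0,A)$ are tangent to $\cX\cap(\Pi\times U)$, so its pairing with $\tau$ is zero. We conclude that $5\sum a_i\omega_i=0$, which is a contradiction.
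\end{proof}

\section{The K3 model}

Let $R'_k\subseteq R_k$ be the space of forms in $x_1,\dots,x_4$. In this section
\[S=\{x_0=Q=0\},\qquad Q\in R_4',\]
is a smooth quartic surface with hyperplane class $H$. We are given a class $\beta\notin\QQ H$ of degree $d\geq2$, and unramified maps $f_1,\dots,f_n:\PP^1\to S$ of class $\beta$ with distinct images. We will choose a linear form $L\in R_1'$ and study the quintics
\[F_G:=x_0G+LQ,\qquad G\in R_4'.\]
Each of them contains $S$, and is singular at the points of $S$ where $L=G=0$. Singular points outside $S$ will play no role.

\subsection{The obstruction functional}

A holomorphic 2-form identifies $T_S$ with $\Omega^1_S$. The coboundary of the normal sequence of $S$ in $\PP^3$ then becomes a map
\[\kappa:R_4'\longrightarrow H^{1,1}(S).\]
By \cite{Gr}, its image is the primitive part $H^\perp$, and its kernel is the degree 4 part of the Jacobian ideal of $Q$.

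Let $f$ be one of the $f_i$. The composition $f^*T_S\simeq f^*\Omega_S^1\to K$ identifies the normal bundle of $f$ in $S$ with $K$. We obtain an exact sequence
\begin{equation}\label{k3}
0\longrightarrow K\longrightarrow\cN\xrightarrow{\;(dx_0,\,dQ)\;}\cO(1)\oplus\cO(4)\longrightarrow0.
\end{equation}
Its coboundary vanishes on $H^0(\cO(1))$, because $u\,\partial/\partial x_0$ lifts $(u,0)$. We write
\[o:H^0(\cO(4))\longrightarrow H^1(K)=\CC\]
for the coboundary on the other summand. As $H^0(K)=0$, we may identify
\begin{equation}\label{sections}
H^0(\cN)=\big\{(u,w)\in H^0(\cO(1))\oplus H^0(\cO(4))\;:\;o(w)=0\big\}.
\end{equation}
From now on we drop $f^*$ when a polynomial is restricted to the curve.

\begin{lemma}\label{rank}
For $G\in R_4'$ we have $o(G)=\kappa(G)\cdot\beta$, so $o(G)$ is the same for all the curves $f_i$. The pairing $R_1'\times R_3'\to\CC$ given by $(u,W)\mapsto o(uW)$ has rank at least $2$.
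\end{lemma}

\begin{proof}
By functoriality of the coboundary, $o(G)$ is the image of $\kappa(G)\in H^1(\Omega_S^1)$ in $H^1(K)$. This is the first claim. Since $\beta\notin\QQ H$, the functional $o$ is nonzero on $R_4'$, so the pairing is nonzero. If its rank were $1$, then $o$ would vanish on the multiples of three independent linear forms. It would thus be proportional to evaluation at a point of $\PP^3$. Since $o$ kills the Jacobian ideal, this would be a singular point of $S$.
\end{proof}

\begin{notation}
Choose $L$ so that $\Gamma=S\cap\{L=0\}$ is a smooth plane quartic, and so that $\Gamma$ meets the union of the $n$ curves transversally, at smooth points of this union.
\begin{itemize}
\item $\Sigma_i$ is the set of $d$ points in which $\Gamma$ meets the $i$-th curve. We also view it as a subset of $\PP^1$. The sets $\Sigma_i$ are disjoint, and $\Sigma$ is their union.
\item For each $p\in\Sigma$ we fix a vector of $\CC^5$ over $p$. Sections of $\cO(k)$ then have values at $p$, and $\ev_p\in R_4^\vee$ denotes evaluation.
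\item For $p\in\Sigma_i$ we fix a section $u_p\in H^0(\PP^1,f_i^*\cO(1))$ that takes the value $1$ at $p$ and vanishes on the rest of $\Sigma_i$.
\end{itemize}
In an expression containing $u_p$, the functional $o$ is that of the curve through $p$.
\end{notation}

\begin{lemma}\label{choice}
For general $L$ and for every $p\in\Sigma$, the functionals $W\mapsto o(LW)$ and $W\mapsto o(u_pW)$ on $R_3'$ are linearly independent.
\end{lemma}

\begin{proof}
It is enough to treat one curve $f=f_i$. The pairs $(L,p)$ with $L(f(p))=0$ form a vector bundle over $\PP^1$, which is irreducible of dimension $4$. Consider its open subset where $L$ is as above and $W\mapsto o(LW)$ is nonzero. There the span of $L$ and $u_p$ does not depend on our choices, and the required independence is a Zariski open condition.

This condition holds somewhere. Indeed, $L$ and the $d$ sections $u_p$ form a basis of $H^0(\cO(1))$. If it failed for all $p\in\Sigma_i$, the pairing of $H^0(\cO(1))$ with $R_3'$ would have rank $1$, contrary to Lemma \ref{rank}. So the pairs where it fails form a set of dimension at most $3$, whose image in $R_1'$ misses a general $L$.
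\end{proof}

We fix such an $L$. We also fix the linear forms $\ell,m$ of Section 2 so that
\begin{equation}\label{separate}
\ell(p)m(p')-\ell(p')m(p)\neq0\qquad\text{for all distinct }p,p'\in\Sigma.
\end{equation}

\subsection{The polar part of the 2-form}

Let $V\subseteq R_4'$ be the open set of forms that vanish at no point of $\Sigma$. For $G\in V$, the quintic defined by $F_G$ is smooth along all $n$ curves. We continue to work with one curve $f=f_i$. Choose a linear functional $\tilde o$ on $H^0(\cO(5))$ such that $\tilde o(Lw)=o(w)$ for all $w\in H^0(\cO(4))$. For $G\in V$ and $A\in R_5$, put
\begin{equation}\label{phi}
\varphi_G(A):=\tilde o(A)-\sum_{p\in\Sigma_i}\frac{\tilde o(Gu_p)}{G(p)}\,A(p).
\end{equation}

\begin{lemma}\label{polar}
Let $G\in V$. The map $f$ is balanced in $X_{F_G}$ if and only if $o(G)\neq0$. The function $G\mapsto o(G)\,\omega(F_G,f)$ extends regularly to $V$. Its restriction to the hyperplane $o(G)=0$ is
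\[\psi(G)(P,P')=c\,\big(\varphi_G(\ell P)\,\varphi_G(mP')-\varphi_G(\ell P')\,\varphi_G(mP)\big),\]
where $c$ is a nonzero constant independent of $G$.
\end{lemma}

\begin{proof}
Along $S$ we have $dF_G=G\,dx_0+L\,dQ$. As $G$ and $L$ have no common zero on the curve, there is an exact sequence
\[0\longrightarrow\cO\xrightarrow{\;(L,\,-G)\;}\cO(1)\oplus\cO(4)\xrightarrow{\;(G,\,L)\;}\cO(5)\longrightarrow0.\]
Comparing it with \eqref{k3}, we see that $N$ is an extension of $\cO$ by $K$, whose coboundary $H^0(\cO)\to H^1(K)$ sends $1$ to $-o(G)$. This proves the first claim.

For $A\in R_5$, define
\[u_A=\sum_{p\in\Sigma_i}\frac{A(p)}{G(p)}\,u_p,\qquad w_A=\frac{A-Gu_A}{L}.\]
The numerator of $w_A$ vanishes on $\Sigma_i$, so $w_A\in H^0(\cO(4))$. We have $Gu_A+Lw_A=A$ and $o(w_A)=\varphi_G(A)$. Under the identification \eqref{sections}, it follows that
\[o(G)\,v_A=o(G)\,(u_A,w_A)+\varphi_G(A)\,(L,-G).\]
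The right side is regular on $V$. The bundle $N$ and the class $e$ vary regularly over all of $V$, so $o(G)\,\omega$ extends as claimed.

Now let $o(G)=0$. Then $v^*=(L,-G)$ is a section of $N$, and $o(G)\,v_A$ has the limit $\varphi_G(A)\,v^*$. Therefore
\[\psi(G)(P,P')=\varphi_G(\ell P)\int v^*\wedge(mP'e)-\varphi_G(\ell P')\int v^*\wedge(mPe).\]
It remains to show that $\int v^*\wedge(Ae)=c\,\varphi_G(A)$ for $A\in R_5$. The class $Ae\in H^1(N)$ is the coboundary of $A$ in \eqref{normal}. Since $(u_A,w_A)$ maps to $A$, this class is the image of $o(w_A)=\varphi_G(A)\in H^1(K)$. So $c$ is the scalar by which the map
\[K\longrightarrow\det N\simeq K,\qquad\xi\longmapsto v^*\wedge\xi,\]
acts. To compute it, take a local section $v$ of $\cN$ with image $(u,w)$. Under the isomorphism $\det\cN\simeq K(5)$ given by \eqref{k3}, the section $v^*\wedge\xi\wedge v$ goes to $\pm(Lw+Gu)\,\xi=\pm dF_G(v)\,\xi$. This isomorphism and the one used in Section 2 are both independent of $G$, and they differ by a nonzero scalar. Hence $c$ is nonzero and independent of $G$.
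\end{proof}

\subsection{Separating the curves}

The points $(F_G,f_1,\dots,f_n)$, with $G\in V$ and $o(G)\neq0$, form a connected subset of the $n$-fold fiber product of $\cI_d$ over $R_5$. Let $U$ be the connected component containing them. It is \'etale over $R_5$, hence smooth and irreducible, so it is a system of $n$ curves. Since 2-forms commute under the wedge product, we can substitute the maps $\omega_i$ into a polynomial.

\begin{prop}\label{key}
Let $\Phi$ be a homogeneous polynomial of degree $k$ in $n$ variables, where $1\leq k\leq5$. If $\Phi(\omega_1,\dots,\omega_n)=0$ on $U$, then no squarefree monomial occurs in $\Phi$.
\end{prop}

\begin{proof}
We restrict the identity to the quintics $F_G$ and multiply it by $o(G)^k$. By Lemma \ref{polar},
\begin{equation}\label{relation}
\Phi\big(\psi_1(G),\dots,\psi_n(G)\big)=0\qquad\text{for }G\in V\text{ with }o(G)=0,
\end{equation}
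where $\psi_i$ is the polar part for $f_i$. After renumbering, it is enough to treat the product of the first $k$ variables. For each $i\leq k$ choose distinct points $p_i,p_i'\in\Sigma_i$, and let $\Sigma_0$ be the set of these $2k$ points.

The curve $\Gamma$ has genus $3$, and $\cO_\Gamma(4)(-\Sigma_0)$ has degree $16-2k\geq6$. So this line bundle is nonspecial and has no base points. Every section of $\cO_\Gamma(4)$ comes from $R_4'$. It follows that the functionals $\ev_p$, $p\in\Sigma_0$, are linearly independent, and that some $G_0\in R_4'$ vanishes on $\Sigma_0$ and at no other point of $\Sigma$.

Adding $LW$ to $G_0$, with $W\in R_3'$, does not change its values on $\Sigma$. It changes $o(G_0)$ by $o(LW)$, and it changes $\tilde o(G_0u_p)$ by $o(u_pW)$. By Lemma \ref{choice} we can first arrange that $o(G_0)=0$. We then add a general $LW$ with $o(LW)=0$, and obtain
\[o(G_0)=0,\qquad\tilde o(G_0u_p)\neq0\quad\text{for all }p\in\Sigma_0.\]
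In the same way, we find $G_1\in V$ with $o(G_1)=0$.

For small $\epsilon\neq0$, the relation \eqref{relation} applies to $G=G_0+\epsilon G_1$. Let $\epsilon\to0$ in \eqref{phi}. The coefficient $\tilde o(Gu_p)/G(p)$ stays bounded if $p\notin\Sigma_0$. If $p\in\Sigma_0$, it has a simple pole with residue $b_p=\tilde o(G_0u_p)/G_1(p)\neq0$. Hence $\psi_i$ stays bounded for $i>k$, while for $i\leq k$
\[\lim_{\epsilon\to0}\epsilon^2\psi_i=c_i\,b_{p_i}b_{p_i'}\big(\ell(p_i)m(p_i')-\ell(p_i')m(p_i)\big)\,\ev_{p_i}\wedge\ev_{p_i'}.\]
The scalar here is nonzero by \eqref{separate}.

Multiply \eqref{relation} by $\epsilon^{2k}$ and pass to the limit. A monomial involving an index $i>k$ tends to zero. So does a monomial with a repeated index, because a decomposable 2-form has square zero. The one remaining monomial tends to a nonzero multiple of $\bigwedge_{p\in\Sigma_0}\ev_p\neq0$. Its coefficient must therefore vanish.
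\end{proof}

The linear case gives the main result of this section.

\begin{thm}\label{transfer}
Suppose that a smooth quartic surface contains $n$ distinct immersed rational curves of one class $\beta\notin\QQ H$ of degree $d\geq2$. Then a very general quintic $X$ contains balanced curves $C_1,\dots,C_n$ of degree $d$ such that the $z(C_i)$ are linearly independent in $\Griff(X)\otimes\QQ$.
\end{thm}

\begin{proof}
By Proposition \ref{key} with $k=1$, the maps $\omega_1,\dots,\omega_n$ are linearly independent on $U$. Apply Proposition \ref{detect}.
\end{proof}

\section{Quartics with many rational curves}

To use Theorem \ref{transfer}, we need many immersed rational curves in one class. We first build reducible stable maps to a special quartic, and then deform the quartic so that their nodes disappear.

\subsection{Trees of lines}

Let $\{q=0\}\subseteq\PP^3$ be a smooth quadric. Choose four lines $E_0,\dots,E_3$ in one ruling and four lines $E_0',\dots,E_3'$ in the other. Let $t_i=0$ be the plane spanned by $E_i$ and $E_i'$. For a general quadratic form $q'$, put
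\[S_0=\{qq'+t_0t_1t_2t_3=0\}.\]
This surface is smooth away from the eight lines, by Bertini's theorem. It is smooth at a point lying on only one line, because its intersection with the quadric is smooth there. At each of the sixteen remaining points, being singular is a nontrivial condition on $q'$. So $S_0$ is smooth.

On $S_0$ each line has square $-2$, lines of the same ruling are disjoint, and $E_i\cdot E_j'=1$. The intersection matrix has eigenvalues $2$, $-6$ and $-2$, so the eight classes are linearly independent. Their sum is $2H$.

\begin{lemma}\label{trees}
For every $d\geq2$, there is a class
\[\beta=E_0+\sum_{i=1}^3(a_iE_i+a_i'E_i')\]
of degree $d$ that is represented by at least $4^d/(8d^7)$ pairwise non-isomorphic genus zero stable maps to $S_0$ with the following properties. Each map is a local embedding. It sends one component isomorphically onto $E_0$, and every other component isomorphically onto one of the six lines $E_i,E_i'$ with $i\geq1$.
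\end{lemma}

\begin{proof}
Consider rooted trees with $d-1$ vertices, in which each vertex has at most one left child and at most one right child. Their number is the Catalan number
\[\frac1d\binom{2d-2}{d-1}\geq\frac{4^{d-1}}{d(2d-1)}\geq\frac{4^d}{8d^2}.\]
We label the vertices of such a tree by the six lines. The root is labeled $E_1'$, and its left and right children are labeled $E_1$ and $E_2$. The label of any other vertex meets exactly three of the six lines, one of which is the label of its parent. The other two, in order of their indices, label its left and right children. Finally, we join the root to one new vertex labeled $E_0$.

For each vertex take a copy of its line, and for each edge glue the two copies at the point where the lines meet. The nodes on any one component are distinct, and the two branches at a node have transverse images. So we obtain a stable map of degree $d$ that is a local embedding. Only one component maps to $E_0$, so the tree can be read off from the map. The six coefficients $a_i,a_i'$ are nonnegative with sum $d-1$, so at most $d^5$ classes occur. One of them occurs at least $4^d/(8d^7)$ times.
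\end{proof}

\begin{lemma}\label{smoothing}
For every $d\geq2$, some smooth quartic contains at least $4^d/(8d^7)$ distinct immersed rational curves of one class $\beta\notin\QQ H$ of degree $d$.
\end{lemma}

\begin{proof}
Take $\beta$ and the stable maps of Lemma \ref{trees}. The coefficients of $E_0$ and $E_0'$ show that $\beta\notin\QQ H$. Let $\Delta$ be a small ball around the equation of $S_0$ in $R_4'$. For a divisor class $\gamma$ on $S_0$, let $\Delta_\gamma\subseteq\Delta$ be the locus where $\gamma$ remains of type $(1,1)$. It is the zero set of a period, whose differential at $S_0$ is $G\mapsto\kappa(G)\cdot\gamma$ up to a nonzero factor. In particular, $\Delta_\beta$ is a smooth hypersurface.

We now argue as in \cite{BHT,LL}. Let $g:D\to S_0$ be one of the stable maps. Being a local embedding, it has a normal line bundle, which by adjunction is the dualizing sheaf of $D$. This sheaf has $h^0=0$ and $h^1=1$. Hence the germ at $g$ of the relative space of stable maps embeds in $\Delta$, with codimension at most one. Its image lies in $\Delta_\beta$, so it equals $\Delta_\beta$ as a set. After shrinking $\Delta$, all of our maps thus extend to families over $\Delta_\beta$. They remain unramified and pairwise non-isomorphic.

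Suppose that a node of $D$ persists over all of $\Delta_\beta$. It divides $D$ into two parts. Let $\gamma\neq0$ be the class of the part that does not contain the component $E_0$. Then $\Delta_\beta\subseteq\Delta_\gamma$, so the functional $\kappa(\cdot)\cdot\gamma$ is a multiple of $\kappa(\cdot)\cdot\beta$. Since $\kappa$ has image $H^\perp$, this means that $\gamma=aH+b\beta$. The coefficient of $E_0'$ gives $a=0$, and then the coefficient of $E_0$ gives $b=0$. This is a contradiction.

So at a general point of $\Delta_\beta$ all the domains are smooth. Each map is then the normalization of an immersed rational curve, and non-isomorphic maps give different curves.
\end{proof}

\subsection{Growth of the rank}

\begin{thm}\label{main}
Let $X$ be a very general quintic 3-fold. For every $d\geq2$,
\[\frac{4^d}{8d^7}\;\leq\;r(d)\;\leq\;5^{5d+1},\]
and the lower bound already holds for balanced curves.
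\end{thm}

\begin{proof}
For each $d$, the lower bound follows from Lemma \ref{smoothing} and Theorem \ref{transfer}. There are countably many degrees, so it holds for all of them at once on a very general quintic.

For the upper bound, a rational curve of degree $d$ on $X=X_F$ is parametrized by five binary forms $g_0,\dots,g_4$ of degree $d$ without common zero. The identity $F(g_0,\dots,g_4)=0$ amounts to $5d+1$ equations of degree $5$ in their coefficients. By B\'ezout's theorem \cite[Example 12.3.1]{Fu}, the solution set has at most $5^{5d+1}$ irreducible components. Maps in the same component give algebraically equivalent cycles. So the cycles $z(C)$ take at most $5^{5d+1}$ values in $\Griff(X)$.
\end{proof}

\begin{remark}
The curves that we have constructed are pairwise algebraically inequivalent. Hence the Chow variety of 1-cycles of degree $d$ on $X$ has at least $4^d/(8d^7)$ connected components, although all these cycles are homologous.
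\end{remark}

\section{Connection to smash-nilpotence}

So far we have used Proposition \ref{key} only for $k=1$. Its other cases concern exterior products, through the following analogue of Proposition \ref{detect}.

\begin{prop}\label{multiplicative}
Let $U$ be a system of $n$ curves, and let $a_{i_1\dots i_k}$ be rational numbers such that $\sum a_{i_1\dots i_k}\,\omega_{i_1}\wedge\cdots\wedge\omega_{i_k}$ is not identically zero. Then, at a very general point of $U$, the cycle
\[Z=\sum a_{i_1\dots i_k}\;z(C_{i_1})\times\cdots\times z(C_{i_k})\]
is nonzero in $\CH^{2k}(X^k)\otimes\QQ$.
\end{prop}

\begin{proof}
Shrink $U$ as in Proposition \ref{detect}, and let $\cW$ be the $k$-th fiber power of $\cX$ over $U$. The locus where $Z$ vanishes on the fiber is a countable union of constructible sets. Suppose that one of them is dense. By spreading out \cite[Theorem 10.19]{VB}, after shrinking $U$ we have $Z=0$ in $\CH^{2k}(\cW)\otimes\QQ$. So its class in $H^{2k}(X^k,\Omega^{2k}_{\cW}|_{X^k})$ is zero for every fiber.

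Take $P_1,\dots,P_{2k}\in R_4$. At a point $(y_1,\dots,y_k)\in X^k$, contract $P_1\wedge\cdots\wedge P_{2k}$ with the $k$ evaluations $\ev_{y_j}$. The result lies in the $k$-th exterior power of the space of quartics vanishing at all the $y_j$. (It is zero if the evaluations are dependent.) For such a quartic $P$, the vector $(0,\dots,0,\ell P)$ is tangent to $\cW$. We apply this map to the contraction and multiply by $m(y_1)\cdots m(y_k)$. This gives a section
\[\sigma\in H^0\big(X^k,\Lambda^kT_{\cW}|_{X^k}\otimes\cO(5,\dots,5)\big).\]
Let $e_j$ be the class $e_X$ on the $j$-th factor, and put
\[\tau=\sigma\wedge e_1\wedge\cdots\wedge e_k\in H^k\big(X^k,\Lambda^{2k}T_{\cW}|_{X^k}\big).\]

We pair $\tau$ with a product of $k$ curves, using (c). The normal bundle of the product is $N_1\oplus\cdots\oplus N_k$, where each $N_j$ has rank $2$, and $e_j$ projects to $N_j$. So only the component of $\sigma$ in $N_1\otimes\cdots\otimes N_k$ contributes. If one factor is the plane section, this component is zero, as in Proposition \ref{detect}.

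If the factors are $C_{i_1},\dots,C_{i_k}$, let $\nu_j$ be the map $P\mapsto v_{\ell P}$ for the $j$-th curve. The component in question is obtained by contracting $P_1\wedge\cdots\wedge P_{2k}$ with all the $\ev_{y_j}$ and all the $\nu_j$, and multiplying by $\prod m(y_j)$. By definition, $m(y_j)\,\nu_j\wedge\ev_{y_j}$ is the form $\eta$ of the $j$-th curve. Wedging with the $e_j$ and integrating over each factor, we find that the pairing is
\[\pm(\omega_{i_1}\wedge\cdots\wedge\omega_{i_k})(P_1,\dots,P_{2k}),\]
with a sign depending only on $k$. As $Z$ pairs to zero with every such $\tau$, the sum in the statement vanishes. This is a contradiction.
\end{proof}

\begin{thm}\label{products}
The curves $C_1,\dots,C_n$ of Theorem \ref{transfer} can be chosen so that, for each $k\leq5$, the products $z(C_{i_1})\times\cdots\times z(C_{i_k})$ with $i_1<\cdots<i_k$ are linearly independent in $\CH^{2k}(X^k)\otimes\QQ$. Moreover, a very general quintic carries a homologically trivial combination $z$ of rational curves with $z^{\times5}\neq0$ in $\CH^{10}(X^5)\otimes\QQ$.
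\end{thm}

\begin{proof}
Take a very general point of the system $U$ of Section 3.3. A nontrivial combination of the products corresponds to a nonzero polynomial $\Phi$ whose monomials are squarefree. By Propositions \ref{key} and \ref{multiplicative}, this combination is nonzero.

For the last claim, use Lemma \ref{smoothing} to arrange that $n\geq5$, and let $z=z(C_1)+\cdots+z(C_5)$. The polynomial attached to $z^{\times5}$ is the fifth power of the sum of five variables, which contains a squarefree monomial. The same two propositions apply.
\end{proof}

\begin{remark}
For $k\geq2$, Theorem \ref{products} concerns rational equivalence only. We have not shown that the products stay independent modulo algebraic equivalence.
\end{remark}

\end{document}
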